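# SMALL-WORLD NAVIGATION ON A POISSON POINT PROCESS: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

In the small-world graph on a Poisson point process of $\mathbb R^d$, the greedy path moves from each point to its neighbor nearest to the origin. We give a short, self-contained proof of Bordenave's theorem on the regeneration of this path and on its number of steps. The tools are Poisson thinning, exponential supermartingales and the law of large numbers. The proof covers a wider range of exponents, corrects one constant when $d\ne2$, and determines in which sense the limits are almost sure.

## 1. Introduction.

1.1. *Small-world navigation: definition and perspective.* Let $N$ be a Poisson point process (PPP) of intensity 1 on $\mathbb R^d$, $d\ge1$, and let $N^O=N\cup\{O\}$, where $O$ is the origin. Fix a nonincreasing $f:[0,\infty)\to[0,1]$ with
$$f(t)\sim ct^{-\beta}\qquad(t\to\infty),\qquad c,\beta>0.$$
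Write $B_x$ for the open ball $B(O,|x|)$. Given $N$, a point $x\neq O$ is linked to each $y\in N^O\cap B_x$ independently with probability $f(|x-y|)$, conditionally on having at least one such link. Different points draw their links independently. Let $\mathcal A(x)$ be the linked point of least norm, and let $\mathcal A(O)=O$. For any starting point $x\in\mathbb R^d$, put
$$X_n=\mathcal A^n(x),\qquad H(x)=\min\{n:X_n=O\}.$$

Greedy routing along long-range links goes back to Kleinberg [8]. Continuum models were studied by Franceschetti and Meester [6] and by Draief and Ganesh [5]. The model above is Bordenave's [3], and we know of no other proof of his main result, Theorem 1.4 of [3]. For nearest-neighbor navigations, renewal structures appear in Baccelli and Bordenave [2] and in Ghosh, Jahnel and Jhawar [7]. There, a step explores a bounded region. Here, it affects the whole ball ahead.

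1.2. *Regenerative navigation and main result.* The following is Definition 1.2 of [3], with the iterates of $\mathcal A^\theta$ written out.

DEFINITION 1.1. $\mathcal A$ is *regenerative* if there are finite stopping times $0=\theta_0<\theta_1<\cdots$, for an enlarged filtration, such that $(X_{\theta_k})_{k\ge0}$ is a Markov chain and the increments $\theta_{k+1}-\theta_k$ have a common law that does not depend on $x$.

THEOREM 1.2. *Assume $\beta>d+1$ or $\beta\le d$.*

(i) *$\mathcal A$ is regenerative.*

(ii) *As $|x|\to\infty$, $H(x)/s(x)\to1/\mu$ in probability, where $0<\mu<\infty$ and:*

- *if $\beta>d+1$, then $s(x)=|x|$ and $\mu$ is the speed of the directed navigation of Section 5;*
- *if $\beta=d$, then $s(x)=\ln|x|$ and, with $e_1$ a unit vector,*
$$\mu=\int_0^\infty\big(1-e^{-I(e^{-t})}\big)\,dt,\qquad I(u)=c\int_{B(O,u)}|e_1-y|^{-d}\,dy;$$
- *if $\beta<d$, then $s(x)=\ln\ln|x|$ and $\mu=\ln(d/\beta)$.*

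(iii) *The limit is almost sure in each of the following senses:*

- (a) *as $|x|\to\infty$ in $\mathbb R^d$, for a suitable coupling of the variables $H(x)$;*
- (b) *if $\beta>d+2$ or $\beta\le d$, along every deterministic sequence with $\liminf s(x_n)/n>0$, however the paths are coupled given $N$;*
- (c) *if $\beta>2d$, as $|x|\to\infty$ through all the points of $N$.*

*For $\beta\le2d$, the conclusion of* (c) *is false.*

1.3. *Comparison with the original statement.* In [3], the linear limit is stated for $\beta>d+2$, and exponents $\beta\le d-2$ are excluded. Two other differences need comment.

First, for $\beta<d$ the constant in [3] is $-\ln(1-(d-\beta)/2)$. This equals $\ln(d/\beta)$ when $d=2$ and is incorrect otherwise. Indeed, $x$ has on the order of $r^d|x|^{-\beta}$ neighbors in $B(O,r)$, so its first step lands at distance about $|x|^{\beta/d}$ from $O$. The computation in [3], Appendix A.2, uses the planar angular element in every dimension.

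Second, [3] states almost sure limits without specifying a joint law for the $H(x)$. Its argument by stochastic comparison involves only their individual laws, which corresponds to (a). Statement (a) follows from (ii) by realizing all the $H(x)$ as quantiles of one uniform variable. Statements (b) and (c) involve no choice of coupling.

To see that (c) fails for $\beta\le2d$, apply the second Borel–Cantelli lemma given $N$. If $\beta\le d$, then $\sum_{x\in N}f(|x|)=\infty$, so $H(x)=1$ for infinitely many $x\in N$. If $d+1<\beta\le2d$, the event $|\mathcal A(x)|<|x|/2$ has probability at least of order $|x|^{d-\beta}$, which is not summable over $N$. It therefore occurs infinitely often. Since $H(x)=1+H(\mathcal A(x))$, this rules out $H(x)\sim|x|/\mu$.

1.4. *Notation.* The letters $C_0$ (small) and $C_1$ (large) stand for positive constants, not always the same, that do not depend on the starting point. A probability is *negligible* if it decays faster than every power of the large parameter. The unit ball has volume $\pi_d$. Note that $C_0\le(1+t)^\beta f(t)\le C_1$.

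We use two standard facts [9]. Independent marking splits a PPP into independent PPPs, and $\mathbb E\sum_{x\in N}F(x,N)=\int\mathbb EF(x,N\cup\{x\})\,dx$ for $F\ge0$ (Mecke's formula). Also, if $Z_i\in[0,b]$ are adapted and $\sum_i\mathbb E[Z_i\mid\text{past}]\le m$, then
$$\mathbb P\Big(\sum_iZ_i\ge3m\Big)\le e^{-m/b}.\tag{1}$$
Indeed, $e^z\le1+2z$ on $[0,1]$, so $\exp\big(\sum_{i\le n}(Z_i-2\mathbb E[Z_i\mid\text{past}])/b\big)$ is a supermartingale.

1.5. *Overview and organization of the paper.* For $\beta\le d$, the limits need no regeneration. In Section 2 we freeze $N$, so that the path is a Markov chain whose transitions are computed by Riemann sums.

As observed in [3], Lemma 4.2, the path thins the intensity ahead of it. The proof in [3] seeks to restore intensity 1 with auxiliary PPPs controlled by an infinite-server queue. We cannot use that step: the auxiliary processes are independent of $N$, so conditioning on them leaves the intensity thinned.

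We instead thin further, down to a reference intensity that depends only on the current position. When this removes no point, the past is forgotten. This is a form of the splitting of Athreya and Ney [1] and Nummelin [10]. Section 3 finds times at which the thinning is possible. For $\beta>d+1$ they are ladder times, akin to the cone times of Comets and Zeitouni [4]. Section 4 then proves (i) by one argument for all exponents, and Section 5 deduces the linear limit. One estimate is postponed to the Appendix.

## 2. Path length for $\beta\le d$.

By the law of large numbers, almost surely $r^{-d}\sum_{y\in N}\delta_{y/r}$ converges vaguely to Lebesgue measure as $r\to\infty$. Fix such an $N$. In this section, probabilities are conditional on $N$ and constants may depend on it. Set $s=0$ where its formula is negative or undefined, and let $D_x=s(x)-s(\mathcal A(x))\in[0,s(x)]$.

*Step 1: One transition.* Let $\Pi_x(r)=\prod_{y\in N^O,\,|y|<r}(1-f(|x-y|))$. Then
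$$\mathbb P(|\mathcal A(x)|<r)=\frac{1-\Pi_x(r)}{1-\Pi_x(|x|)},\qquad r\le|x|.$$
As $|x|\to\infty$, vague convergence gives
$$\begin{aligned}-\ln\Pi_x(u|x|)&\to I(u)&&(\beta=d,\ 0<u<1),\\-\ln\Pi_x(u|x|^{\beta/d})&\to c\pi_du^d&&(\beta<d,\ u>0).\end{aligned}$$
(It suffices to check this along sequences on which $x/|x|$ converges.) Both limits are unbounded in $u$, so $\Pi_x(|x|)\to0$. Hence $\mathbb P(D_x>t)\to1-e^{-I(e^{-t})}$ if $\beta=d$, and $D_x\to\ln(d/\beta)$ in probability if $\beta<d$.

For large $|x|$ and $1\le r\le|x|/2$, a union bound gives $\mathbb P(|\mathcal A(x)|<r)\le C_1r^d|x|^{-\beta}$. Let $t$ be large, with $t<s(x)$. If $\beta=d$, take $r=e^{-t}|x|$. If $\beta<d$, take $r=|x|^{e^{-t}}$ and use $|x|^{-\beta/2}\le C_1/\ln|x|\le C_1e^{-t}$. In both cases,
$$\mathbb P(D_x>t)\le C_1e^{-t}.$$
In particular, $\mathbb ED_x\to\mu\in(0,\infty)$.

*Step 2: Summation.* Fix $0<\varepsilon<\mu$. A second-order expansion gives $\alpha>0$ and $r_0$ such that
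$$\mathbb Ee^{\alpha(D_y-\mu-\varepsilon)}\le1,\qquad\mathbb Ee^{\alpha(\mu-\varepsilon-D_y)}\le1\qquad(|y|\ge r_0).$$
Stop the two resulting supermartingales when the path enters $B(O,r_0)$. At that time $s$ is bounded, and at most $N(B(O,r_0))$ steps remain. Therefore
$$\mathbb Ee^{\alpha(s(x)-(\mu+\varepsilon)H(x))}+\mathbb Ee^{\alpha((\mu-\varepsilon)H(x)-s(x))}\le C_1.$$
By Markov's inequality,
$$\mathbb P\Big(\frac{H(x)}{s(x)}\notin\Big[\frac{1-\varepsilon}{\mu+\varepsilon},\frac{1+\varepsilon}{\mu-\varepsilon}\Big]\Big)\le C_1e^{-\alpha\varepsilon s(x)}.$$
Dominated convergence in $N$ and the Borel–Cantelli lemma give (ii) and (iii)(b) for $\beta\le d$. $\square$

## 3. Lazy navigation and checkpoints.

3.1. *The lazy walk.* From now on, probabilities are averaged over $N$. We remove the conditioning in the definition of $\mathcal A$ by repeating trials. Let $Y_0=x$ and $f_k(y)=f(|Y_k-y|)$. At trial $k\ge0$, link each $y\in N^O\cap B_{Y_k}$ with probability $f_k(y)$, using fresh coins. Let $Y_{k+1}$ be the linked point of least norm, or $Y_k$ if there is none. Deleting the repetitions before $O$ is reached gives a path with the law of $(X_n)$.

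Let $\mathcal F_k=\sigma(Y_0,\dots,Y_k)$. Write $\mathbb P_{x,\lambda}$ for the law when $N$ has intensity $\lambda\le1$ on $B_x$, and $\mathbb P_x=\mathbb P_{x,1}$.

LEMMA 3.1. *Under $\mathbb P_{x,\lambda}$, given $\mathcal F_k$, the set $N\cap B_{Y_k}$ is a PPP of intensity $\lambda_k=\lambda\prod_{j<k}(1-f_j)$. Moreover,*
$$\mathbb P_{x,\lambda}\le\exp\Big(\int_{B_x}(1-\lambda)\Big)\,\mathbb P_x.$$

PROOF. The linked and unlinked points of a trial are independent PPPs. The new position depends only on the links, and the new ball contains no linked point. Induction gives the first claim. For the second, a PPP of intensity 1 is the union of independent PPPs of intensities $\lambda$ and $1-\lambda$. The latter is empty with probability $\exp(-\int(1-\lambda))$. $\square$

In particular, for $\mathcal F_k$-measurable $r\geq 0$,
$$\mathbb P(|Y_{k+1}|\ge r\mid\mathcal F_k)\le\exp\Big(-\int_{B(O,r)}f_k\lambda_k\Big),\qquad\mathbb P(Y_{k+1}=O\mid\mathcal F_k)\ge f(|Y_k|).\tag{2}$$
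The next lemma is deduced from (2) in the Appendix.

LEMMA 3.2. *There is an integer $A\geq 1$ such that $\sup_x\mathbb P_x\big(|Y_{An}|>(|x|-n)^+\big)$ is negligible as $n\to\infty$.*

3.2. *Checkpoints.* Given a stopping time $\sigma$ of the walk, let $\sigma_0=0$, and let $\sigma_{i+1}-\sigma_i$ be $\sigma$ evaluated on the walk restarted at $\sigma_i$. We call the $\sigma_i$ *checkpoints*.

PROPOSITION 3.3. *Let $\beta>d+1$ or $\beta\le d$. There are functions $g_x:B_x\to[0,1]$, finite constants $M_i\to0$, a number $p>1$, and a stopping time $\sigma\ge1$ at which the walk has just moved or is at $O$, such that for every $x$:*

- (P1) $g_x\prod_{j<\sigma}(1-f_j)\ge g_{Y_\sigma}$ *on* $B_{Y_\sigma}$;
- (P2) $\int_{B_{Y_{\sigma_i}}}(1-g_x)\le M_i$ *for all* $i\ge0$;
- (P3) $\mathbb P_x(\sigma>n)\le C_1n^{-p}$;
- (P4) $\mathbb P_{x,\lambda}(\sigma=1)\ge C_0$ *whenever* $g_x\le\lambda\le1$.

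PROOF FOR $\beta\le d$. For a large constant $K$, let $g_x=(1-K|x|^{-d})^+$. Let $\sigma$ be the first $k\ge1$ with
$$|Y_k|\le|Y_{k-1}|/2\qquad\text{and}\qquad kf(|Y_{k-1}|/2)\,|Y_k|^d\le K/2.$$
On $B_{Y_\sigma}$ we have
$$1-g_x\prod_{j<\sigma}(1-f_j)\le K|x|^{-d}+\sigma f(|Y_{\sigma-1}|/2)\le K|Y_\sigma|^{-d},$$
which is (P1). Property (P2) holds with $M_i=K\pi_d2^{-id}$.

For (P3), work on $\{\sigma\ge k\}$ and put $r=|Y_{k-1}|$ and $u=kf(r/2)$. Fix $r_0\ge1$ with $f(r_0/2)\le1/2$. A jump to $O$ gives $\sigma=k$ and has probability $f(r)\ge C_0u/k$.

If $r>r_0$, define $R$ by $R^d=K/(2u)$. Since $r^df(r/2)\ge C_0$, we have $R\le r/2$ once $k\ge C_1K$. A jump into $B(O,R)$ then also gives $\sigma=k$. On this ball, $\lambda_{k-1}\ge e^{-2u}$ and $f_{k-1}\ge f(2r)\ge C_0u/k$. By (2),
$$\mathbb P_x(\sigma>k\mid\mathcal F_{k-1})\le\exp\big(-C_0\max(u,Ke^{-2u})/k\big),$$
with $C_0$ independent of $K$. Choose $K$ so that this is at most $e^{-2/k}$ for every $u$. If $r\le r_0$, the jump to $O$ gives the bound $e^{-2/k}$ for large $k$. Multiplying over $k$ gives (P3) with $p=2$.

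For (P4), if $|x|^d\le2K$, use the jump to $O$. Otherwise $\lambda\ge1/2$, and we apply (2) with radius $R=\min\big(|x|/2,(K/(2f(|x|/2)))^{1/d}\big)$, for which $f(2|x|)R^d\ge C_0$. $\square$

PROOF FOR $\beta>d+1$. Call $\xi_k=|Y_{k+1}-Y_k|+1$ the *cost* of trial $k$. Since $\lambda_k\le1$, we have $\mathbb P(\xi_k>t\mid\mathcal F_k)\le C_1t^{d-\beta}$. Hence $\mathbb E[\xi_k\mid\mathcal F_k]\le a$ for a constant $a\ge1$. Put $K=3aA$ and
$$\sigma=\min\Big\{k\ge1:\ Y_k=O\ \text{ or }\ K(|x|-|Y_k|)\ge\sum_{j<k}\xi_j\Big\},\qquad\Lambda=\sum_{j<\sigma}\xi_j.\tag{3}$$
For $y\in B_x$, define
$$\rho(x,y)=K(|x|-|y|)+|x-y|,\qquad g_x(y)=\prod_{i\ge1}\Big(1-f\Big(\frac{\rho(x,y)+i}{K+1}\Big)\Big).$$
Note that $|x-y|\le\rho(x,y)\le(K+1)|x-y|$.

Suppose $Y_\sigma\ne O$. By minimality of $\sigma$, for $0\le j<\sigma$ we have $K(|Y_j|-|Y_\sigma|)\ge|Y_j-Y_\sigma|+\sigma-j$. Hence
$$\rho(Y_j,y)\ge\rho(Y_\sigma,y)+\sigma-j,\qquad y\in B_{Y_\sigma}.$$
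So the factors $1-f_j$ dominate the first $\sigma$ factors of $g_{Y_\sigma}$. Taking $j=0$ shows that the factors of $g_x$ dominate the others. This is (P1).

Next, $1-g_x(y)\le C_1(1+|x-y|)^{1-\beta}$, which is integrable. Each checkpoint away from $O$ lowers the norm by at least $1/K$, so (P2) follows.

For (P4), fix $L\ge1$ such that $g_x\ge1/2$ outside $B(x,L)$. If $|x|\le4L$, use the jump to $O$. Otherwise, take the ball of radius $L$ centered on $[O,x]$ at distance $3L$ from $x$. With probability at least $C_0$, the first trial links a point of $N$ in this ball and no point of $N$ outside it. Then $\sigma=1$, because $K\ge3$.

For (P3), let $\gamma<1$ be such that $p=\gamma(\beta-d)>1$. By Lemma 3.2 and (1), outside a negligible event,
$$|Y_{An}|\le(|x|-n)^+\qquad\text{and}\qquad\sum_{j<An}(\xi_j\wedge n^\gamma)\le Kn.$$
If also $\xi_j\le n^\gamma$ for all $j<\sigma\wedge An$, these inequalities force $\sigma\le An$ and $\Lambda\le Kn$. Thus
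$$\sup_x\mathbb P_x\big(\Lambda>Kn,\ \xi_j\le n^\gamma\text{ for all }j<\sigma\wedge An\big)\quad\text{is negligible.}\tag{4}$$
Let $b_n=\mathbb P_x(\Lambda>Kn)$, so that $b_0=1$. A union bound over the trials, with $\sigma\le\Lambda$, gives
$$b_n\le C_1n^{-p}\big(1+\mathbb E_x[\sigma\wedge An]\big)\le C_1n^{-p}\sum_{j<n}b_j.$$
Therefore $\sum_{j\le n}b_j\le\prod_{j\ge1}(1+C_1j^{-p})<\infty$, and $b_n\le C_1n^{-p}$. We have shown that
$$\sup_x\mathbb P_x(\Lambda>t)=O(t^{-p})\qquad\text{for every }p<\beta-d,\tag{5}$$
which contains (P3). $\square$

## 4. Regeneration: proof of Theorem 1.2(i).

We work under $\mathbb P=\mathbb P_{x,\lambda}$ with $g_x\le\lambda\le1$. All bounds are uniform in $x$ and $\lambda$. By (P1), $\lambda_{\sigma_i}\ge g_{Y_{\sigma_i}}$ for every $i$. Lemma 3.1 and (P2) then give
$$\mathbb P\big((Y_{\sigma_i+k})_{k\ge0}\in\cdot\mid\mathcal F_{\sigma_i}\big)\le e^{M_0}\,\mathbb P_{Y_{\sigma_i}}.\tag{6}$$
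Let $t_i$ count the trials before $\sigma_i$ that move or start at $O$. Then $Y_{\sigma_i}=X_{t_i}$ and $1\le t_{i+1}-t_i\le\sigma_{i+1}-\sigma_i$.

*Step 1: Checkpoints at a prescribed step.* By (6) and (P3), the sequence $(t_i)$ misses $[n-J,n]$ with probability at most
$$\sum_{0\le m<n-J}C_1(n-m)^{-p}.$$
This is at most $1/2$ for a fixed large $J$. By (P4), the $J$ increments that follow the first $t_i\ge n-J$ all equal 1 with conditional probability at least $C_0^J$. Hence
$$\mathbb P(n\in\{t_i:i\ge0\})\ge C_0\qquad\text{for all }n\ge0.\tag{7}$$

*Step 2: Thinning.* Give the points of $N$ independent uniform marks $V(y)\in[0,1]$. On $B_{Y_{\sigma_i}}$, put $w_i=g_{Y_{\sigma_i}}/\lambda_{\sigma_i}$, with $0/0=0$. By (P1), $1\ge w_0\ge w_1\ge\cdots$.

At checkpoint $i$, *flag* the points $y\in N\cap B_{Y_{\sigma_i}}$ with $V(y)>w_i(y)$. Flags have no effect on the walk. Let $\mathcal G_i$ be generated by $\mathcal F_{\sigma_i}$ and the sets flagged at checkpoints $0,\dots,i$. For $i\le j$, let $G_{i,j}$ be the event that no point flagged at checkpoint $i$ lies in $B_{Y_{\sigma_j}}$. Call checkpoint $j$ *clear* if $G_{j,j}$ occurs.

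LEMMA 4.1. *We have $\mathbb P(G_{i,j}\mid\mathcal F_{\sigma_j})\ge e^{-M_{j-i}}$. Given $\mathcal G_i\vee\mathcal F_{\sigma_j}$, on $G_{i,j}$, the walk and its flags from checkpoint $j$ onward are distributed as under $\mathbb P_{z,\lambda'}$, where $z=Y_{\sigma_j}$ and $g_z\le\lambda'\le1$. If $i=j$, then $\lambda'=g_z$.*

PROOF. Given $\mathcal F_{\sigma_j}$, the points of $B_z$ flagged at checkpoint $i$ form a PPP of intensity $\lambda_{\sigma_j}(1-w_i)\le1-g_{Y_{\sigma_i}}$. The first claim follows from (P2).

Now repeat the induction of Lemma 3.1 on the unflagged marked points. A trial splits off the linked points, and a flagging splits off the marked points of a known region. In both cases, what remains is independent of what is revealed. So, given $\mathcal G_i\vee\mathcal F_{\sigma_j}$, the points of $B_z$ not flagged at checkpoint $i$ form a PPP of intensity $\lambda'=\lambda_{\sigma_j}w_i\ge g_z$, with independent uniform marks $V/w_i$. On $G_{i,j}$, these are all the points of $N\cap B_z$. The thresholds computed from $\lambda'$ are $w_l/w_i$, $l\ge j$, so they produce the same flags. $\square$

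*Step 3: A regenerative time with a fixed law.* Let $R_n$ be the event that $n=t_j$ for a clear checkpoint $j$. Since $t_j\ge j$, we have $R_n\in\mathcal G_n$. By (7) and Lemma 4.1, $\mathbb P(R_n)\ge2q$ for a constant $q>0$.

Let $F\in\mathcal G_i$. Restarting at a checkpoint $j\ge i$ gives
$$\mathbb P(F\cap R_n)\ge2q\,\mathbb P(F\cap G_{i,j}\cap\{t_j\le n\})\ge2q\big(\mathbb P(F)-M_{j-i}-\mathbb P(t_j>n)\big).$$
Choose $j$ large, and then $n$ large using (6) and (P3). For every $i$ and $\varepsilon>0$, we obtain $n=n(i,\varepsilon)>i$, independent of $x$ and $\lambda$, such that
$$\mathbb P(F\cap R_n)\ge2q(\mathbb P(F)-\varepsilon).\tag{8}$$
This remains true if $F$ also depends on independent coins.

Set $n_0=0$ and $n_{l+1}=n(n_l,(1-q)^l/2)$. We construct $\theta\in\{n_1,n_2,\dots\}$ by induction. Suppose $F=\{\theta>n_l\}$ has probability $(1-q)^l$ and depends only on $\mathcal G_{n_l}$ and coins. By (8),
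$$\mathbb P(F\cap R_{n_{l+1}})\ge q(1-q)^l.$$
With a new coin, whose bias depends on $(x,\lambda,l)$, select a subevent of exactly this probability, and set $\theta=n_{l+1}$ on it.

Then $\mathbb P(\theta=n_{l+1})=q(1-q)^l$, whatever $x$ and $\lambda$ are. Step $\theta$ is a clear checkpoint, and $\{\theta=t_j\}$ depends only on $\mathcal G_j$ and coins. By Lemma 4.1, given all that has been revealed, the walk restarts with law $\mathbb P_{z,g_z}$, where $z=X_\theta$.

Apply this first with $\lambda=1$, and then after each restart. The increments $\theta_{k+1}-\theta_k$ are i.i.d., with a law that does not depend on $x$. The sequence $(X_{\theta_k})$ is a Markov chain, time-homogeneous from $k=1$ on. $\square$

## 5. Path length for $\beta>d+1$.

Let $\Lambda_i$ be the total cost between checkpoints $i-1$ and $i$. By (5) and (6), the $\Lambda_i$ are bounded in $L^p$ for some $p>1$, uniformly in $i$ and $x$.

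*Step 1: Directed navigation.* In Sections 3 and 4 and in the Appendix, the norm of a point serves as a height. Replace it by $h(y)=\langle y,e_1\rangle$, replace the balls centered at $O$ by half-spaces $\{h<r\}$, and remove the target $O$. The proofs are unchanged, except that the cases involving $O$ disappear and the segment $[O,x]$ becomes the ray from $x$ in direction $-e_1$. Write $\mathbb P_\infty$ for the law of this directed walk.

By Section 4, there are infinitely many clear checkpoints. By Lemma 4.1 and translation invariance, the pieces of the walk between consecutive ones are i.i.d. Each checkpoint is clear with probability at least $e^{-M_0}$. The elementary renewal theorem therefore shows that the number of checkpoints in a piece has finite mean.

The cost of a piece has finite mean as well. Otherwise $(\Lambda_1+\dots+\Lambda_i)/i\to\infty$ almost surely, contrary to Fatou's lemma. The cost bounds both the descent and the number of moves, so we may define
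$$\mu=\frac{\mathbb E[\text{descent of a piece}]}{\mathbb E[\text{number of moves of a piece}]}\in(0,\infty).$$
For either walk, let
$$\Delta_J=\big|\,(\text{number of moves up to }\sigma_J)-(\text{descent up to }\sigma_J)/\mu\,\big|\le C_1(\Lambda_1+\dots+\Lambda_J).$$
The law of large numbers and the $L^p$ bound give $\mathbb E_\infty\Delta_J=o(J)$.

*Step 2: Local convergence.* We claim that $\mathbb E_x\Delta_J\to\mathbb E_\infty\Delta_J$ for fixed $J$, as $r=|x|\to\infty$. Move the starting point to $0$ and the target to $-re_1$. For all $r$, use the same PPP and the same uniform variables $U_k(y)$, a link requiring $U_k(y)\le f_k(y)$.

The height $|y+re_1|-r$ tends to $h(y)$. At each trial, finitely many points of $N$ satisfy $U_k(y)\le f_k(y)$, and they have distinct values of $h$. The target is not linked once $r$ is large. So any fixed number of trials eventually agree with those of the directed walk. For that walk, equality in (3) has probability zero, because each move has a density. The first $J$ checkpoints thus eventually agree too, and the claim follows from the $L^p$ bound.

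*Step 3: Summation.* Fix $\varepsilon>0$. Choose $J$, and then $r_0$, so that $\mathbb E_y\Delta_J\le\varepsilon J$ for $|y|\ge r_0$. Cut the walk from $x$ into blocks of $J$ checkpoints, and let $\Delta^{(l)}$ be the value of $\Delta_J$ on block $l$. Then
$$\big|H(x)-|x|/\mu\big|\le\sum_l\Delta^{(l)}.$$
A block that does not reach $O$ descends by at least $J/K$. So at most $K|x|/J+1$ blocks start away from $O$, and at most $Kr_0/J+1$ of these start in $B(O,r_0)$. By (6), for large $|x|$,
$$\sum_l\mathbb E_x[\Delta^{(l)}\mid\text{past}]\le\eta|x|,\qquad\eta=2e^{M_0}K\varepsilon.\tag{9}$$
Thus $H(x)/|x|\to1/\mu$ in $L^1$, which completes (ii).

*Step 4: Almost sure convergence.* Let $E_x=\{|H(x)-|x|/\mu|>3\eta|x|\}$ and fix $\gamma<1$ close to 1. Apply (1) and (9) to the variables $\Delta^{(l)}\wedge C_1J|x|^\gamma$. Outside a negligible event, $E_x$ implies that $\Lambda_i>|x|^\gamma$ for some $i\le K|x|+1$. By (5) and (6),
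$$\mathbb P_x(E_x)=O(|x|^{1-\gamma p})\qquad\text{for every }p<\beta-d.$$
If $\beta>d+2$, choose $\gamma p>2$. The Borel–Cantelli lemma gives (iii)(b).

Now let $\beta>2d$, and choose $\gamma$ and $p$ so that $\delta=\gamma^3$ satisfies $\delta p>d$. Apply (4) and (6) with $n=\lfloor|x|^\gamma/K\rfloor$. They show that the event

> $E_x$ occurs, and no step of the path is longer than $|x|^\delta$

has negligible probability. By Mecke's formula, it occurs for only finitely many $x\in N$.

The first step from $y$ has length at most $\Lambda$. So the expected number of $y\in N$ with $|y-\mathcal A(y)|>|y|^\delta$ is at most $\int\min(1,C_1|y|^{-\delta p})\,dy<\infty$. Hence, for all sufficiently distant $x\in N$, no step of the path from $x$ is longer than $|x|^\delta$. Only finitely many $E_x$, $x\in N$, can therefore occur. This proves (iii)(c) and completes the proof of Theorem 1.2. $\square$

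## APPENDIX: PROOF OF LEMMA 3.2

*Step 1: Slow shells.* Let $L\geq1$ be a power of 2 and $m=\lceil L^\beta\rceil$. The *shells of scale $L$* are
$$S_j=\{y:jL\le|x|-|y|<(j+1)L\},\qquad j\ge0.$$
Let $\kappa_j$ be the time of the $(m+1)$th visit of $(Y_k)$ to $S_j$, and call $S_j$ *slow* if $\kappa_j<\infty$. We claim that, for any finite set $T$ of indices with $(j+2)L\le|x|$,
$$\mathbb P_x(S_j\text{ is slow for all }j\in T)\le e^{-C_0|T|L^d}.\tag{10}$$

Put $r_k=|x|-(j+1)L$ for the least $j\in T$ with $\kappa_j>k$. By (2), the process
$$Z_k=\prod_{i<k}\mathbf 1\{|Y_{i+1}|\ge r_i\}\exp\Big(\int_{B(O,r_i)}f_i\lambda_i\Big),$$
stopped at $\kappa=\max_{j\in T}\kappa_j$, is a supermartingale. On the event in (10), none of its indicators vanishes. For $j\in T$ and $i<\kappa_j$, the ball $B(O,r_i)$ contains $S_{j+1}$ up to a null set. Since $f_i\lambda_i=\lambda_i-\lambda_{i+1}$,
$$\ln Z_\kappa\ge\sum_{j\in T}\int_{S_{j+1}}(1-\lambda_{\kappa_j}).$$

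Let $i$ range over the first $m$ visits to $S_j$. The arithmetic–geometric mean inequality gives
$$1-\lambda_{\kappa_j}\ge\frac1m\sum_i\big(1-(1-f_i)^m\big).$$
For each such $i$, the shell $S_{j+1}$ contains a ball of radius $L/2$ lying within distance $2L$ of $Y_i$. On that ball, $1-(1-f_i)^m\ge1-e^{-mf(2L)}\ge C_0$. So $\ln Z_\kappa\ge C_0|T|L^d$, and the maximal inequality gives (10).

*Step 2: Counting trials.* Let $L_1$ be the least power of 2 with $L_1^{\beta+1}\ge n$, and let
$$W=\{y:|y|>\max(|x|-n,2L_1)\}.$$
Consider only the shells of scale $L\le L_1$ that meet $W$. There are at most $n$ of them at each scale, and (10) applies to them. With $k=\lceil nL^{-\beta-1}\rceil$, the probability that at least $k$ of those of scale $L$ are slow is at most
$$\binom nke^{-C_0kL^d}\le\big(eL^{\beta+1}e^{-C_0L^d}\big)^k\le e^{-C_0kL/2},$$
provided $L\ge L_0$, a fixed large power of 2. We have $kL\ge n^{1/(\beta+1)}$, and there are $O(\ln n)$ scales. So, outside a negligible event, fewer than $nL^{-\beta-1}$ shells are slow at each scale $L\in[L_0,L_1]$. In particular, none is slow at scale $L_1$.

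Assign each trial made from $W$ to the smallest scale $L\ge L_0$ at which its shell is not slow. Scale $L_0$ receives at most $n\lceil L_0^\beta\rceil$ trials. At a scale $L>L_0$, the shell contains a slow shell of scale $L/2$, so this scale receives at most
$$n(L/2)^{-\beta-1}\lceil L^\beta\rceil\le C_1n/L$$
trials. Summing over $L$ shows that the walk leaves $W$ within $C_1n$ trials.

It has then descended by $n$, or its norm is at most $2L_1$. In the latter case, by (2), it reaches $O$ within $n$ further trials, except with probability at most $e^{-nf(2L_1)}\le\exp(-C_0n^{1/(\beta+1)})$. $\square$
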